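\documentclass{article}
\usepackage{amssymb,amsmath}

\begin{document}

\def\Ver{{\rm Vert}}
\def\Way{{\rm Way}}
\def\Hier{{\rm Hier}}
\def\Abs{{\rm Abs}}
\def\HH{{\cal H}_\lambda}
\def\EE{{\cal E}_\lambda}

\begin{center}
{\Large Hierarchomorphisms of trees almost permute

\smallskip

an orthonormal basis}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\bf 0.1. Neretin's theorem.}
A hierarchomorphism of a metric tree $J$ cuts the tree into finitely
many subtrees and reassembles them into $J$. For $0<\lambda<1$, let
$\HH(J)$ be the real Hilbert space generated by vectors $e_a$, one for
each vertex, with
$$\langle e_a,e_b\rangle=\lambda^{\rho(a,b)},$$
where $\rho$ is the distance. The main theorem of Neretin's paper
\cite[Theorem 4.1]{N1} says that, for a hierarchomorphism $g$, the rule
$e_a\mapsto e_{ga}$ defines a bounded operator of the form $A(1+R)$,
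with $A$ orthogonal and $R$ of finite rank. This embeds the groups of
hierarchomorphisms into the group ${\rm GLO}(\infty)$ of invertible
finite rank perturbations of orthogonal operators.

The proof in \cite{N1} starts from a geometric construction of
$\HH(J)$. The pieces of $g$ are then subdivided into special subtrees
(bushes), the corresponding subspaces are shown to form a topological
direct sum, and the form
$\langle e_{ga},e_{gb}\rangle-\langle e_a,e_b\rangle$ is computed block
by block. The factor $A$ is not exhibited; one recovers it by polar
decomposition. The later treatment of the tree of countable valence in
\cite{N2} also rests on the block computation. We know of no other
proof.

\smallskip

{\bf 0.2. The purpose of this paper.}
We give a shorter proof, in which all these steps are replaced by one
change of basis. Choose a root, and let $a'$ be the parent of a vertex
$a$. The vectors $e_a-\lambda^{\rho(a,a')}e_{a'}$ are mutually
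orthogonal. A hierarchomorphism commutes with $a\mapsto a'$ outside a
finite set, so it permutes all but finitely many of these vectors.
This permutation is $A$. The argument applies to arbitrary valences and
edge lengths, and it uses no result of \cite{N1} or of any other paper.

The change of basis has a history. For {\it automorphisms} of
simplicial trees it is the construction of Pytlik and Szwarc
\cite{PS}, extended from free groups to groups acting on trees by
Valette \cite{V} and Szwarc \cite{S}; see Julg's exposition \cite{J}.
When all edges have length 1, our vectors (3.2) are constant multiples
of the vectors $T_\lambda^{-1}\delta_a$ of \cite{J}. These authors
compare their representations with the permutation representation,
using the fact that a change of root alters the parent map only along
one way (cf.\ Julg and Valette \cite{JV}). The recursion (3.2) is also
a coordinate form of the inductive step in \cite[4.2]{N1}, and
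probabilists know it as a Gaussian autoregression. Our contribution is
to apply the change of root to each piece of a hierarchomorphism
separately, and to observe that this proves Neretin's theorem.

\smallskip

{\bf 0.3. The structure of the paper.}
Section 1 fixes notation. Section 2 contains the lemma on parents. In
Section 3 we construct $\HH(J)$ and prove the theorem. Section 4 is a
supplement: in the same coordinates we derive the version of the
theorem for measures on the absolute \cite[Theorem 6.2]{N1}. References
to \cite{N1} follow the numbering of the 2001 preprint.

\bigskip

{\large\bf 1. Notation and terminology}

\medskip

{\bf 1.1. Metric trees.}
Let $J$ be a tree with a finite or countable vertex set $\Ver(J)$.
Infinite valences are allowed. Each edge $[a,b]$ has a positive length,
and these lengths need not be bounded above or away from zero. We write
$\Way(a,b)$ for the finite set of vertices of the way (simple path)
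from $a$ to $b$, ends included, and $\rho(a,b)$ for the length of this
way. A {\it subtree} is a nonempty connected subgraph.

\smallskip

{\bf 1.2. Parents.}
Fix a vertex $\xi$, the {\it root}. The {\it depth} of $a$ is the
number of edges between $\xi$ and $a$. For $a\ne\xi$, the {\it parent}
$a'$ is the neighbor of $a$ on the way to $\xi$. We use two immediate
consequences of the uniqueness of ways.

\smallskip

$1^\circ$. If $a\notin\Way(\xi,b)$, then the way from $a$ to $b$ begins
with $[a,a']$. Hence $\rho(a,b)=\rho(a,a')+\rho(a',b)$.

\smallskip

$2^\circ$. A subtree $S$ has a unique vertex $r(S)$ of least depth. For
any other vertex $a$ of $S$, the way from $a$ to $r(S)$ begins with
$[a,a']$.

\bigskip

{\large\bf 2. Hierarchomorphisms}

\medskip

{\bf 2.1. Definition.}
A bijection $g$ of $\Ver(J)$ is a {\it hierarchomorphism} if the
vertices can be partitioned into finitely many subtrees
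$S_1,\dots,S_k$ so that $g$ maps each $S_j$ isomorphically onto a
subtree $gS_j$, preserving the lengths of edges. Since a nonempty
intersection of two subtrees is a subtree, these maps form a group
$\Hier^\circ(J)$. It contains the groups $\Hier^\circ(J,\Gamma)$ of
\cite[3.1]{N1} for all groups $\Gamma$ acting on $J$.

\smallskip

{\bf 2.2. Action on parents.}

\smallskip

{\sc Lemma 2.1.} {\it For $g\in\Hier^\circ(J)$ there is a finite set
$X\subset\Ver(J)$ such that every vertex $a\notin X$ satisfies
$a\ne\xi$, $ga\ne\xi$, and}
\begin{equation}
g(a')=(ga)',\qquad \rho\bigl(ga,(ga)'\bigr)=\rho(a,a').
\tag{2.1}
\end{equation}

{\sc Proof.} In each piece $S_j$ mark the vertices $x_j=r(S_j)$ and
$y_j=g^{-1}r(gS_j)$, and put
$$X=\bigcup_{j=1}^k\Way(x_j,y_j).$$
Let $a\in S_j\setminus X$. Then $a\ne r(S_j)$ and $ga\ne r(gS_j)$, so
neither $a$ nor $ga$ is the root. Since $a$ does not lie between $x_j$
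and $y_j$, the ways from $a$ to $x_j$ and to $y_j$ begin with the same
edge of $S_j$. By $2^\circ$, this edge is $[a,a']$. The map $g$ carries
it, with its length, to the first edge of the way from $ga$ to
$gy_j=r(gS_j)$. By $2^\circ$ again, that edge is $[ga,(ga)']$.
\hfill$\square$

\bigskip

{\large\bf 3. Hilbert spaces $\HH(J)$}

\medskip

{\bf 3.1. Definition.}
Fix $0<\lambda<1$. By $\HH(J)$ we mean a real Hilbert space with
vectors $e_a$, $a\in\Ver(J)$, that have dense linear span and satisfy
\begin{equation}
\langle e_a,e_b\rangle=\lambda^{\rho(a,b)}.
\tag{3.1}
\end{equation}
These conditions determine the space and the vectors up to a linear
isometry, so we may work in any realization.

\smallskip

{\bf 3.2. Realization in $\ell^2$.}
Let $\delta_a$ be the standard orthonormal basis of $\ell^2(\Ver(J))$,
and let $V$ be the dense subspace of finitely supported vectors. For
$a\ne\xi$ put
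$$q_a=\lambda^{\rho(a,a')},\qquad s_a=\sqrt{1-q_a^2}>0.$$
Define, by recursion on the depth,
\begin{equation}
e_\xi=\delta_\xi,\qquad e_a=q_a\,e_{a'}+s_a\,\delta_a.
\tag{3.2}
\end{equation}

{\sc Lemma 3.1.} {\it The vectors $e_a$ form an algebraic basis of $V$
and satisfy {\rm(3.1)}. Thus we can take $\HH(J)=\ell^2(\Ver(J))$.}

\smallskip

{\sc Proof.} The vector $e_a$ is supported on $\Way(\xi,a)$, and its
coordinate at $a$ is nonzero. This triangularity gives the first
statement.

We prove (3.1) by induction on the sum of the depths of $a$ and $b$,
the case $a=b=\xi$ being clear. If $a=b\ne\xi$, then
$\delta_a\perp e_{a'}$, and so $\|e_a\|^2=q_a^2+s_a^2=1$. If $a\ne b$,
we may assume $a\notin\Way(\xi,b)$. Then $\delta_a\perp e_b$, and by
$1^\circ$,
$$\langle e_a,e_b\rangle=q_a\langle e_{a'},e_b\rangle
=\lambda^{\rho(a,a')+\rho(a',b)}=\lambda^{\rho(a,b)}.\eqno\square$$

{\bf 3.3. Action of hierarchomorphisms in $\HH(J)$.}
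For $g\in\Hier^\circ(J)$ put
$$U(g)\,e_a=e_{ga},\qquad A(g)\,\delta_a=\delta_{ga}.$$
The operator $A(g)$ permutes an orthonormal basis, so it is orthogonal.

\smallskip

{\sc Theorem 3.2.} a) {\it $U(g)$ is a well defined bounded invertible
operator in $\HH(J)$.}

\smallskip

b) {\it $U(g)=A(g)(1+R)$, where $R$ has finite rank. Moreover, the
matrix of $R$ in the basis $\delta_a$ has only finitely many nonzero
entries.}

\smallskip

{\sc Proof.} By Lemma 3.1, $U(g)$ is a well defined linear map
$V\to V$. Let $X$ be the finite set of Lemma 2.1. For $a\notin X$,
formulas (3.2) and (2.1) give
$$U(g)\,\delta_a=\frac{e_{ga}-q_a\,e_{g(a')}}{s_a}
=\frac{e_{ga}-q_{ga}\,e_{(ga)'}}{s_{ga}}=\delta_{ga}=A(g)\,\delta_a.$$
So the map $R=A(g)^{-1}U(g)-1:V\to V$ annihilates these $\delta_a$,
that is,
$$Rh=\sum_{a\in X}\langle h,\delta_a\rangle\,R\delta_a.$$
This finite sum defines a bounded operator on $\HH(J)$ with finitely
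many nonzero matrix entries. Hence $U(g)=A(g)(1+R)$ extends to a bounded
operator, and $U(g^{-1})$ is its inverse. \hfill$\square$

\smallskip

{\sc Remark.} This is Theorem 4.1 of \cite{N1}, with some additional
information: the orthogonal factor $g\mapsto A(g)$ is a representation
of the group, its matrices do not depend on $\lambda$, and
${\rm rank}\,R\le\#X$.

\smallskip

{\sc Example.} Let all edges have length 1. Suppose that the branches
of descendants of $b$ and of $c$ are disjoint and isomorphic as rooted
trees. Let $g$ interchange them and fix all other vertices. Put
$w=\lambda(1-\lambda^2)^{-1/2}(e_{c'}-e_{b'})$. Then
$$U(g)\delta_b=\delta_c+w,\qquad U(g)\delta_c=\delta_b-w,$$
and $U(g)\delta_a=\delta_{ga}$ for all other $a$. Here $R$ has rank at
most 1.

\bigskip

{\large\bf 4. Boundary spaces}

\medskip

{\it In this section $J$ is locally finite, and all valences are at
least $3$.}

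\smallskip

{\bf 4.1. The space $\EE$ in coordinates.}
We identify the absolute $\Abs(J)$ with the set of rays issuing from
$\xi$. The ball $B_a$ consists of the rays passing through $a$. Put
$|a|=\rho(\xi,a)$ and $f_a=\lambda^{-|a|}e_a$. Then (3.2) becomes
$f_a=f_{a'}+c_a\delta_a$, where $c_a=\lambda^{-|a|}s_a$. With $c_\xi=1$
we get
$$f_a=\sum_{b\in\Way(\xi,a)}c_b\,\delta_b.$$

Call a finite set $D$ of vertices a {\it section} if each ray from
$\xi$ meets $D$ exactly once. An example is the set $D_N$ of vertices
of depth $N$. Let $\widehat D$ be the union of the ways from $\xi$ to
$D$. For $b\in\widehat D$, the ball $B_b$ is the disjoint union of the
balls $B_u$ with $u\in D$ and $b\in\Way(\xi,u)$. Therefore, for a real
Borel measure $\mu$ of finite variation on $\Abs(J)$,
\begin{equation}
\Psi[\mu|D]:=\sum_{u\in D}\mu(B_u)\,f_u
=\sum_{b\in\widehat D}c_b\,\mu(B_b)\,\delta_b.
\tag{4.1}
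\end{equation}

Following \cite[5.4]{N1}, let $\EE$ be the space of measures for which
the vectors $\Psi[\mu|D_N]$ are bounded in norm. By (4.1), $\mu\in\EE$
if and only if $\sum_b c_b^2\,\mu(B_b)^2<\infty$. In this case the
vectors converge to
$$\Psi[\mu]=\sum_b c_b\,\mu(B_b)\,\delta_b.$$
A measure is determined by its values on balls, so $\Psi$ is injective.
We use it to identify $\EE$ with a subspace of $\HH(J)$, whose closure
we denote by $\overline{\cal E}_\lambda$.

\smallskip

{\bf 4.2. Action on measures.}
Let $g\in\Hier^\circ(J)$. By Lemma 2.1, for all but finitely many $a$
the map $g$ sends the children of $a$ bijectively to the children of
$ga$ and preserves the lengths of the joining edges. (It suffices to
exclude those $a$ that have a child in $X$ and those for which $ga$ has
a child in $gX$.) So, for large $N$ and each $u\in D_N$, the branch of
descendants of $u$ is mapped isometrically onto the branch of
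descendants of $gu$.

The image branches are disjoint and cover all but finitely many
vertices. Hence $gD_N$ is a section, and the sets
$\widehat{gD_N}=g\widehat D_N$ increase to $\Ver(J)$. Also, $g$ induces
a homeomorphism of $\Abs(J)$ with $gB_u=B_{gu}$. The function
$$n(g,\omega)=|u|-|gu|,\qquad \omega\in B_u,\quad u\in D_N,$$
does not depend on the large number $N$ and takes finitely many values.
It is the pseudoderivative of \cite[3.2]{N1}. Let $T(g)\mu$ be the
push-forward of the measure $\lambda^{-n(g,\omega)}\,d\mu(\omega)$
under $g$. Equivalently,
$$d\bigl(T(g^{-1})\mu\bigr)(\omega)=\lambda^{n(g,\omega)}\,d\mu(g\omega),$$
which is the expression used in \cite[(6.1)]{N1}.

\smallskip

{\sc Theorem 4.1.} a) {\it The space $\EE$ is invariant under $T(g)$,
and $\Psi[T(g)\mu]=U(g)\Psi[\mu]$.}

\smallskip

b) {\it $T(g)$ extends to a bounded invertible operator in
$\overline{\cal E}_\lambda$ of the form $A(1+Q)$, where $A$ is
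orthogonal and $Q$ has finite rank.}

\smallskip

{\sc Proof.} a) Let $\mu\in\EE$ and $\nu=T(g)\mu$. For large $N$ and
$u\in D_N$ we have
$$U(g)f_u=\lambda^{|gu|-|u|}f_{gu},\qquad
\nu(B_{gu})=\lambda^{|gu|-|u|}\mu(B_u).$$
Hence $U(g)\Psi[\mu|D_N]=\Psi[\nu|gD_N]$. As $N\to\infty$, the left
side tends to $U(g)\Psi[\mu]$ by Theorem 3.2. By (4.1), the right side
runs through partial sums exhausting the series
$\sum_b c_b\,\nu(B_b)\,\delta_b$. So $\nu\in\EE$ and
$\Psi[\nu]=U(g)\Psi[\mu]$.

b) By a), applied to $g$ and $g^{-1}$, the operator $U(g)$ restricts to
an invertible operator $T$ in $\overline{\cal E}_\lambda$ that extends
$T(g)$. Let $L$ consist of the vectors of $\overline{\cal E}_\lambda$
orthogonal to $\delta_a$ for all $a\in X$. On $L$ the operator $T$
agrees with $A(g)$, so it is isometric there. The closed subspaces $L$
and $TL$ have the same finite codimension in
$\overline{\cal E}_\lambda$. Hence $T|_L$ extends to an orthogonal
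operator $A$ in $\overline{\cal E}_\lambda$, and $Q=A^{-1}T-1$ vanishes
on $L$. \hfill$\square$

\end{document}
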